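\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Oo}{\mathcal O}
\newcommand{\OF}{\mathcal O_F}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fsl}{\mathfrak{sl}_2}
\newcommand{\bF}{\mathbf F}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bT}{\mathbf T}
\newcommand{\bA}{\mathbf A}
\newcommand{\mA}{\mathcal A}
\newcommand{\mD}{\mathcal D}
\newcommand{\mI}{\mathcal I}
\newcommand{\mK}{\mathcal K}
\newcommand{\mM}{\mathcal M}
\newcommand{\mS}{\mathcal S}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ev}{ev}
\newtheorem{thm}{Theorem}[section]
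\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{The kernel in Ihara's lemma over imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F33 (primary), 11F75, 11F80 (secondary)}

\begin{abstract}
We study the degeneracy maps on the interior cohomology of Bianchi orbifolds with divisible $\ell$-adic coefficients of weight $k$. In degree one, Ihara's lemma was known to hold without Eisenstein error for $k-2<\ell$. For $\ell\ge5$ prime to the level and to its Euler function, we determine all even weights in which it holds. For unramified $\ell$ the first even failure is at $k-2=\ell(\ell+1)$, and there is no failure in any weight with $\ell\nmid k-2$. In degree two we show that the lemma, as stated by Klosin, is false over every imaginary quadratic field: the kernel can be arbitrarily large.
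\end{abstract}
\maketitle

\section{Introduction}

Ihara's lemma says that the two degeneracy maps from level $N$ to level $Np$ are jointly injective on the torsion cohomology of a modular curve, up to an Eisenstein error. Let $F$ be an imaginary quadratic field, $\fN$ a non-zero ideal of $\OF$, $\ell$ a rational prime and $\fp\nmid\ell\fN$ a prime of $F$. Write $Y_0$ and $Y_1$ for the Bianchi orbifolds of levels $\Gamma_0(\fN)$ and $\Gamma_0(\fN\fp)$. Let $E/\bQ_\ell$ be a large finite extension with valuation ring $\Oo$. For $k\ge2$ let $M$ be the module of polynomials of bidegree $(k-2,k-2)$ with coefficients in $E/\Oo$ (see section \ref{prelim}). The degeneracy maps give homomorphisms on interior cohomology
$$\alpha_i:H^i_!(Y_0,M)^2\to H^i_!(Y_1,M),\qquad i=1,2.$$

Klosin treated $\alpha_1$ in weight two in \cite{K08}. The main theorem of \cite{K13} states, for $\ell\nmid\#\OF^\times$, that $\alpha_2$ is always injective, and that $\alpha_1$ is injective if $\ell>k-2$ and $\ell\nmid N\fN\cdot\#(\OF/\fN)^\times$. For constant coefficients, Calegari and Venkatesh identified the kernel in degree one with congruence cohomology \cite[Lemma 4.1.3]{CV}. Calegari showed that it is Eisenstein in every weight \cite[Lemma 4.1]{Cal}. These results do not say when the kernel vanishes once $k-2\ge\ell$. Our first theorem answers this in terms of the semigroup
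$$\mD_\ell=\{a(\ell+1)+b(\ell^2-\ell): a,b\in\bZ_{\ge0}\}.$$

\begin{thm}[Theorem \ref{H1}]\label{A}
Suppose that $\ell\nmid\#\OF^\times\cdot N\fN\cdot\#(\OF/\fN)^\times$.
\begin{itemize}
\item[(i)] If $\ell$ splits in $F$, then $\alpha_1$ fails to be injective if and only if $k-2=\ell m$ with $0\ne m\in\mD_\ell$.
\item[(ii)] If $\ell$ is inert, then $\alpha_1$ is injective whenever $\ell\nmid k-2$. For even $k$, it fails to be injective if and only if $k-2=\ell m$ with $m\in\ell+1+\mD_\ell$.
\item[(iii)] If $\ell$ ramifies, then $\alpha_1$ is injective whenever $k-2<\ell$. For even $k$ and $\ell\ge5$ the converse holds.
\end{itemize}
\end{thm}

Thus for unramified $\ell$ the condition $\ell>k-2$ can be replaced by $\ell\nmid k-2$. For even $k$ it can also be replaced by $k-2<\ell(\ell+1)$, and this bound is optimal. Theorem \ref{H1} also gives the extra summand of the kernel that can appear when $\ell\mid\#(\OF/\fN)^\times$.

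In degree two the statement of \cite{K13} has to be corrected.

\begin{thm}[Theorem \ref{H2} and Corollary \ref{BC}]\label{B}
Let $F$ be any imaginary quadratic field. Let $f_0$ be a classical newform without complex multiplication, of even weight $k\ge2$ and trivial character. Let $\fN$ be a multiple of the conductor of its base change to $F$. Then for all but finitely many $\ell$ and for every $s$, there is a set of primes $\fp$ of positive density for which $\ker\alpha_2$ contains a non-Eisenstein eigenclass not killed by $\ell^s$.
\end{thm}

For example, this holds for every $F$ with $k=2$, $\fN=11\OF$ and any $\ell\ge7$. The argument of \cite[section 3]{K13} shows that restriction from a $\fp$-arithmetic group kills the divisible part of its second cohomology, and that this part is a direct summand. It does not control the finite complement. Calegari and Venkatesh had already found that level raising over $F$ can be realized by torsion alone \cite[Theorems B, C and Chapter 9]{CV}. Theorem \ref{B} shows that the resulting defect occurs systematically and is unbounded.

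We treat degree two in section \ref{sec2}. Over $F$ the dual adjoint Selmer group contains a class of infinite order, the class that governs the derived Hecke action in \cite{Ven}. Global reciprocity against it constrains the monodromy at $\fp$ of all newforms at once. This yields a Hecke operator which separates them from a given oldform more efficiently than injectivity of $\alpha_2$ would allow. Our auxiliary primes are modelled on the trivial primes of \cite{HR}, and the comparison of traces with cocycles up to bounded denominators follows an idea of \cite{NT}.

We treat degree one in section \ref{sec1}. The standard reduction to congruence cohomology leaves a problem about $\SL_2(\OF\otimes\bZ_\ell)$. We turn it into a problem about differential forms in characteristic $\ell$, and solve that with the Cartier operator and Dickson's invariants. Dickson's invariants were used for torsion in the cohomology of $\SL_2(\bZ)$ in \cite{Deng}. Section \ref{sec5} draws a consequence for level raising.

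Some cases remain open. In degree one we do not evaluate the kernel when $\ell\mid\#\OF^\times\cdot N\fN$, nor in the cases that (ii) and (iii) omit. In degree two we do not determine the kernel for every $\fp$.

\section{Preliminaries}\label{prelim}

\subsection{Coefficients and cohomology}
Let $\tau_1,\tau_2:F\to E$ be the two embeddings. Let $\varpi$ be a uniformizer of $\Oo$, let $\bF$ be the residue field, and normalize the valuation by $\val\varpi=1$. Put $n=k-2$ and $A=\OF\otimes\bZ_\ell$. Let $L$ be the $\Oo$-module of polynomials that are homogeneous of degree $n$ in each of the row vectors $v_1=(X_1,Y_1)$ and $v_2=(X_2,Y_2)$. The group $\GL_2(A)$ acts by
$$(gP)(v_1,v_2)=P(v_1\tau_1(g),v_2\tau_2(g)).$$
This is the lattice used in \cite{K13}. Put $V=L\otimes E$, $M=V/L$ and $\ov L=L/\varpi L$.

Let $\bA_f$ be the finite adeles of $F$. Let $K_0\subset\GL_2(\widehat{\Oo}_F)$ consist of the matrices that are upper triangular modulo $\fN$. Let $\eta=\diag(\varpi_\fp,1)\in\GL_2(F_\fp)$, where $\varpi_\fp$ is a uniformizer. Put $K_0'=\eta^{-1}K_0\eta$ and $K_1=K_0\cap K_0'$. For $K$ compact open we have the orbifold
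$$Y_K=\GL_2(F)\backslash(\mathbf H^3\times\GL_2(\bA_f)/K)=\coprod_j\Gamma_{K,j}\backslash\mathbf H^3,\qquad \Gamma_{K,j}=\GL_2(F)\cap g_jKg_j^{-1}.$$
Here $j$ runs over $F^\times\backslash\bA_f^\times/\det K$, and we take $g_j$ diagonal and trivial at the primes dividing $\ell\fN\fp$. We write $Y_0,Y_1$ for $Y_{K_0},Y_{K_1}$.

Cohomology is orbifold cohomology, so $H^i(Y_K,M)=\bigoplus_jH^i(\Gamma_{K,j},M)$. The interior part $H^i_!$ consists of the classes that vanish on $\Gamma_{K,j}\cap B$ for every Borel subgroup $B\subset\GL_2(F)$. Cohomology of profinite groups is continuous cohomology.

Since $\fp\nmid\ell$, translation by $\eta$ identifies the cohomology of $Y_0$ with that of $Y_{K_0'}$. The map $\alpha_i$ is the sum of the pullbacks from levels $K_0$ and $K_0'$. Let $\beta$ be the pair of transfers in the other direction. With $T_v,S_v$ the usual Hecke operators,
\begin{equation}\label{matrix}
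\beta\alpha_i=\begin{pmatrix}N\fp+1&S_\fp^{-1}T_\fp\\ T_\fp&N\fp+1\end{pmatrix}.
\end{equation}

\subsection{Congruence classes}
The following is the standard amalgam argument; compare \cite{K08} and \cite[Lemma 4.1.3]{CV}.

\begin{prop}\label{cong}
Let $K\subset K_0$ be obtained by shrinking the component at $\ell$ to an open subgroup $K_\ell$. Let $\mM$ be a discrete torsion $\Oo[K_\ell]$-module. Put $\ov\Gamma_j=\{g\in g_jK^\fp g_j^{-1}:\det g\in\OF^\times\}$, where $K^\fp$ is the part of $K$ away from $\fp$. Then the kernel of $\alpha_1$ on the full group $H^1(Y_K,\mM)^2$ is $\bigoplus_jH^1(\ov\Gamma_j,\mM)$.

If $\ell\nmid\#\OF^\times$, a class gives a pair of interior classes if and only if it vanishes on $\ov\Gamma_j\cap N(\bA_f^\fp)$ for all $j$ and the unipotent radical $N$ of every Borel subgroup over $F$.
\end{prop}

\begin{proof}
Fix $j$. Let $\Gamma,\Gamma',\Gamma_1$ be the groups attached to $K$, $\eta^{-1}K\eta$ and their intersection. Let $\Gamma_{-1}$ be the group of $\gamma\in\GL_2(F)$ with unit determinant that lie in $g_jK^\fp g_j^{-1}$. By strong approximation, all four groups are dense in $\ov\Gamma_j$, and $\Gamma_{-1}$ acts on the tree at $\fp$ with an edge as fundamental domain. So $\Gamma_{-1}=\Gamma*_{\Gamma_1}\Gamma'$, and all four groups have the same invariants in $\mM$. By the Mayer--Vietoris sequence, the $j$-th part of the kernel is $H^1(\Gamma_{-1},\mM)$.

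The group $\Gamma_{-1}$ is finitely generated, so a cocycle takes values in a finite submodule and vanishes on a subgroup of finite index. Every subgroup of finite index in $\SL_2(\OF[1/\fp])$ is a congruence subgroup \cite[Th\'eor\`eme 2]{Ser70}. Hence $H^1(\Gamma_{-1},\mM)=H^1(\ov\Gamma_j,\mM)$.

Finally, the index of $\Gamma\cap N$ in $\Gamma\cap B$ divides $(\#\OF^\times)^2$, and $\Gamma\cap N$ is dense in $\ov\Gamma_j\cap N(\bA_f^\fp)$. The same holds for $\Gamma'$. This gives the last assertion.
\end{proof}

For $i=0,1$, let $\Lambda_i\subset H^2_!(Y_i,V)$ be the lattice of classes that come from $H^2(Y_i,L)$.

\begin{cor}\label{surj}
For every $\ell$ there is a non-zero $C\in\Oo$, independent of $\fp$, such that $C\Lambda_0^2\subset\beta(\Lambda_1)$.
\end{cor}

\begin{proof}
Let $K$ consist of the elements of $K_0$ congruent to $1$ modulo $\ell^2$, so that $Y_K$ is an oriented manifold. By Poincar\'e duality, the cokernel of $\beta$ in $H^2_c(Y_K,L)^2$ is dual to the kernel in Proposition \ref{cong} for $\mM=\Hom(L,E/\Oo)$. Each $H^1(\ov\Gamma_j,\mM)$ embeds by inflation in $H^1(\widehat\Gamma,\mM)$, where $\widehat\Gamma=\{g\in K:\det g\in\OF^\times\}$ is independent of $\fp$.

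The group $H^1(\widehat\Gamma,\mM)$ is finite. Indeed, open subgroups of $\SL_2(\widehat{\Oo}_F)$ have finite abelianization, and open subgroups of $\SL_2(A)$ have no $H^1$ with coefficients in $V^*$, by Whitehead's lemma. So the cokernel has bounded exponent. Now transfer to levels $K_0$ and $K_1$. Transfer commutes with $\beta$, and it maps $H^2_c(Y_K,L)$ onto a lattice in $H^2_!(Y_0,V)$ that is independent of $\fp$.
\end{proof}

\subsection{Relation to Galois representations}
Let $\Sigma$ be the set of primes dividing $\ell\fN$. The groups $H^2_!(Y_i,V)$ are cuspidal \cite{Har}, so the Hecke operators away from $\Sigma\cup\{\fp\}$ act semisimply. We identify an eigensystem with the corresponding cuspidal representation $\pi$, and call it \emph{$\fp$-new} if $\pi_\fp$ is ramified. It has a Galois representation $\rho_\pi:G_F\to\GL_2(\ov\bQ_\ell)$ \cite{HLTT,Sch} with the following properties.
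\begin{itemize}
\item[(G1)] If $v\nmid\ell$ and $\pi_v$ is unramified, then $\rho_\pi$ is unramified at $v$, with Frobenius polynomial $X^2-T_vX+Nv\,S_v$. If $v\nmid\ell$ and $\pi_v$ has an Iwahori-fixed vector, then inertia at $v$ acts unipotently \cite{Var}.
\item[(G2)] If $v\mid\ell$, then $\rho_\pi$ is potentially semistable at $v$. Its labelled Hodge--Tate weights are distinct and depend only on $k$. Its Weil--Deligne representation corresponds to $\pi_v$ up to semisimplification \cite{AHTW1}.
\end{itemize}

\section{Ihara's lemma for $H^2$}\label{sec2}

In this section $\ell$ is arbitrary. Fix an eigensystem $f$ occurring in $H^2_!(Y_0,V)$, and enlarge $E$ so that $\rho=\rho_f$ takes values in $\GL_2(\Oo)$. A Weil--Deligne representation is called \emph{generic} if it has no non-zero map to its Tate twist. We write $H^1_g(G_{F,\Sigma},\ad\rho)$ for the classes with $E$-coefficients that are de Rham above $\ell$.

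\begin{thm}\label{H2}
Assume that
\begin{itemize}
\item[(a)] the projective image of $\rho$ is Zariski dense in $\PGL_2$;
\item[(b)] the Weil--Deligne representation of $\rho$ is generic at every $v\in\Sigma$;
\item[(c)] $H^1_g(G_{F,\Sigma},\ad\rho)=0$.
\end{itemize}
Then for every $s$ there is a set of primes $\fp$ of positive density for which $\ker\alpha_2$ contains an eigenclass, with the eigenvalues of $f$, that is not killed by $\varpi^s$.
\end{thm}

The three hypotheses are expected to hold for every $\ell$ and every $f$ without complex multiplication; see \cite{AC,AHTW2} for results on (c). We check them in the case needed for Theorem \ref{B}.

\begin{cor}\label{BC}
Theorem \ref{B} holds.
\end{cor}

\begin{proof}
Let $f$ be the base change of $f_0$. Up to twist, $\rho$ is the restriction of the representation attached to $f_0$. Its Weil--Deligne representations are pure \cite{Car,Sai}, hence generic. For large $\ell$ the image of $G_\bQ$ contains a conjugate of $\SL_2(\bZ_\ell)$ \cite{Rib}. This group is perfect, so it lies in the image of $G_{F(\mu_{\ell^\infty})}$. This gives (a). It also shows that $\ov\rho$ is absolutely irreducible and decomposed generic, with enormous image over $F(\mu_\ell)$ \cite[section 7.1]{ten}.

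The main theorem of \cite{AC} gives (c) under these residual conditions, provided that $\ell$ is odd, $\mu_\ell\not\subset F$, $f$ is unramified above $\ell$, and $\rho$ is generic away from $\ell$. All of this holds for large $\ell$.

For the form of level $11$ and $\ell\ge7$, the mod $\ell$ image is $\GL_2(\bF_\ell)$ \cite{Ser72}, and (c) is the corollary on elliptic curves in \cite{AC}.
\end{proof}

The proof of Theorem \ref{H2} uses (G2) only for forms congruent to $f$. In the situation of the corollary, what we need about these is already in \cite{AC}: they are crystalline above $\ell$, with the expected weights.

From now on a \emph{constant} is a non-zero element of $\Oo$ independent of $\fp$, and $O(1)$ is a quantity bounded independently of $\fp$. Put $W=M_2(\Oo)$, $W_E=M_2(E)$ and $W_\infty=M_2(E/\Oo)$, with the adjoint action and the trace pairing. Let $\mA_0=\Oo[\rho(G_F)]$. By (a) it is an order in $M_2(E)$, so $C_0W\subset\mA_0$ for a constant $C_0$. Let $\chi$ be the cyclotomic character, and fix a basis of $\bZ_\ell(1)$.

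\subsection{A dual Selmer class}
Let $v\mid\ell$. There are finitely many inertial types of bounded conductor. So by (G2) there are a finite extension $F_v'/F_v$ and an interval, both independent of $\fp$, such that every $\rho_\pi$ is semistable over $F_v'$ with weights in that interval. Let $R_v$ be the quotient of $\Oo[[G_{F_v}]]$ by the common annihilator of all finite-dimensional $E$-representations with these two properties.

A continuous $\Oo$-linear derivation $\partial:R_v\to W_\infty$, for the bimodule structure given by $\rho$, defines a cocycle $g\mapsto\partial(g)\rho(g)^{-1}$. Let $\mathcal L_v\subset H^1(F_v,W_\infty)$ be the module of classes obtained in this way.

\begin{lemma}\label{selmer}
\textup{(i)} Only finitely many classes in $H^1(G_{F,\Sigma},W_\infty)$ lie in $\mathcal L_v$ for all $v\mid\ell$.

\textup{(ii)} There is a cocycle $\kappa:G_{F,\Sigma}\to W(1)$ whose values have trace zero and lie in $\mA_0$, and whose class has infinite order. It can be chosen orthogonal to $\mathcal L_v$ for $v\mid\ell$, and to $H^1(F_v,W_\infty)$ for the other $v\in\Sigma$.
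\end{lemma}

\begin{proof}
The group $G_{F_v}$ is topologically finitely generated, so the module of derivations is cofinitely generated. A constant therefore multiplies it into its divisible part. Elements of the divisible part come from derivations $R_v\to W_E$.

Such a derivation defines a self-extension of $\rho$ on which $R_v$ acts. By compactness, each finite quotient of a lattice in this extension is killed by a finite intersection of the annihilators that define $R_v$. It is therefore a quotient of a lattice in a representation that is semistable over $F_v'$ with weights in the fixed interval. By Liu's theorem \cite{Liu}, a lattice all of whose finite quotients have this property is itself semistable over $F_v'$. Hence a constant multiplies $\mathcal L_v$ into the image of $H^1_g(F_v,W_E)$. By (c), the cofinitely generated group in (i) then has corank zero.

For (ii) let $W_E^0=\fsl(E)$. Impose the local condition $H^1_g$ at $v\mid\ell$ and no condition at the other $v\in\Sigma$. By (b), these conditions coincide with $H^1_f$ \cite[section 1.2]{All}. Their dimensions exceed $\dim H^0(F_v,W_E^0)$ by $[F_v:\bQ_\ell]$ and by $0$ respectively. The complex place contributes $-3$, and by (a) neither $W^0_E$ nor $W_E^0(1)$ has global invariants. By the Greenberg--Wiles formula, the dimension of the Selmer group minus that of the dual Selmer group is $2-3=-1$. Take a cocycle representing a non-zero dual Selmer class and multiply it by a suitable constant.
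\end{proof}

\begin{lemma}\label{image}
There is $\sigma_1\in G_F$ such that $\rho(\sigma_1)$ is scalar and $\chi(\sigma_1)$ has infinite order. If $H=\ker(\ad\rho)\cap\ker\chi$, then $\kappa(H)$ is Zariski dense in $\fsl(E)$.
\end{lemma}

\begin{proof}
By (a), the $\bQ_\ell$-Lie algebra of $\ad\rho(G_F)$ spans $\fsl(E)$ over $E$. Its radical spans a solvable ideal, so the radical is zero. Thus $\ad\rho(G_F)$ has finite abelianization, and $\chi(\ker\ad\rho)$ is open. This gives $\sigma_1$.

The element $\sigma_1$ is central in $G_F/H$ and acts on $W^0_E(1)$ by a scalar different from $1$. Hence $H^1(G_F/H,W_E^0(1))=0$. So $\kappa|_H$ is a non-zero equivariant homomorphism. By irreducibility its image is a subgroup spanning $\fsl(E)$, and such a subgroup is Zariski dense.
\end{proof}

\subsection{A relation satisfied by the monodromy}
Fix $\fp\notin\Sigma$, and in this section put $q=N\fp$. Let $\Pi$ consist of $f$ and the $\fp$-new eigensystems in $H^2_!(Y_1,V)$ that are congruent to $f$. Let $\bT$ be the image of the Hecke algebra over $\Oo$ in $\prod_{\pi\in\Pi}\ov\bQ_\ell$. It is a finite flat local $\Oo$-algebra.

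Put $r=(\rho_\pi)_{\pi\in\Pi}$. By (G1) and Chebotarev's theorem, $\bT$ is generated by the traces and determinants of $r$. Let $\mA=\bT[r(G_F)]$, a finite $\Oo$-algebra. Projection to the factor $f$ gives surjections $\lambda:\bT\to\Oo$ and $\rho:\mA\to\mA_0$. Call their kernels $\wp$ and $\mI$.

\begin{lemma}\label{der}
There are a constant $C_1$ and an $\Oo$-linear derivation $\partial:\mA\to M_2(\wp/\wp^2)$ such that $\tr\partial(a)=C_1(\tr a-\lambda(\tr a))$ for all $a\in\mA$.
\end{lemma}

\begin{proof}
Lift a fixed basis of $\mA_0$ to $a_1,\dots,a_4\in\mA$, and put $d=\det(\tr a_ia_j)$. Then $\lambda(d)$ is a constant. Every $5\times5$ Gram determinant of $2\times2$ matrices vanishes. So $d\tr(xy)$ is a $\bT$-linear combination of the products $\tr(xa_i)\tr(ya_j)$. Hence $\lambda(d)\tr$ induces a map $\theta:\mI/\mI^2\to\wp/\wp^2$. Define $b:\mI/\mI^2\to M_2(\wp/\wp^2)$ by
$$\tr(b(x)w)=\theta(x\cdot C_0w)\qquad(w\in W).$$
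It is a map of $\mA_0$-bimodules.

The square-zero extension $\mA/\mI^2$ of $\mA_0$ is $\Oo$-split, so it has a Hochschild class. Since $\mA_0\otimes E$ is separable, a constant $C'$ kills the positive-degree Hochschild cohomology of $\mA_0$ with any coefficients. (Clear the denominators of a separability idempotent.) So there is a derivation $\mA\to\mI/\mI^2$ that equals $C'$ times the projection on $\mI$.

Composing with $b$ gives a derivation that satisfies the required identity, for some constant, on $\mI$. The identity also holds on $\Oo$ and on commutators, where both sides vanish. The error thus factors through the finite module $\mA_0/(\Oo+[\mA_0,\mA_0])$, and a further constant kills it.
\end{proof}

Let $\phi$ be an arithmetic Frobenius at $\fp$, and let $\tau$ be an element of inertia that generates its quotient $\bZ_\ell(1)$. Put $\Phi=r(\phi)$ and $N=r(\tau)-1\in\mI$. By (G1), inertia acts through $1+\bZ_\ell N$, and we have $N^2=0$ and $\Phi N\Phi^{-1}=qN$. Let $J=\tr(N\mA)$, an ideal of $\bT$ contained in $\wp$.

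\begin{prop}\label{key}
\textup{(i)} There is $e\in\bT$ such that $e\wp\subset J$ and $\lambda(e)$ is a constant.

\textup{(ii)} There is $h\in\mA$ such that $\tr h=\tr(Nh)=0$ and $\rho(h)$ is a constant times $\kappa(\phi)$.
\end{prop}

\begin{proof}
For $\psi\in\Hom_\Oo(\wp/\wp^2,E/\Oo)$ put $c_\psi(g)=\psi(\partial r(g))\rho(g)^{-1}$. This is a cocycle of $G_{F,\Sigma\cup\{\fp\}}$ with values in $W_\infty$. Its class lies in $\mathcal L_v$ for $v\mid\ell$, because $\Oo[[G_{F_v}]]\to\mA$ factors through $R_v$. Since $\partial(Na)=\partial(N)\rho(a)$, Lemma \ref{der} gives
\begin{equation}\label{tame}
\tr(c_\psi(\tau)\rho(a))=C_1\psi(\tr Na)\qquad(a\in\mA).
\end{equation}

(i) Suppose that $\psi(J)=0$. By \eqref{tame}, $C_0c_\psi$ is unramified at $\fp$. By Lemma \ref{selmer}(i), a constant multiple of $c_\psi$ is then a coboundary. So a constant multiple of the derivation $t\mapsto\psi(t-\lambda(t))$ kills all traces of $r$. After doubling, it also kills all determinants. Hence a constant kills $\psi$. By duality, $C_2\wp\subset J+\wp^2$ for a constant $C_2$.

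Modulo $J$, the pseudorepresentation $(\tr r,\det r)$ factors through $G_{F,\Sigma}$. So $\bT/J$ is a quotient of the universal pseudodeformation ring of $\ov\rho$ on $G_{F,\Sigma}$. That ring is Noetherian \cite[section 3]{Che} and independent of $\fp$. Therefore $\wp/J$ has generators $x_1,\dots,x_u$ with $u$ independent of $\fp$. Write $C_2x_i=\sum_jp_{ij}x_j$ with $p_{ij}\in\wp$. Then $e=\det(C_2\delta_{ij}-p_{ij})$ kills $\wp/J$, and $\lambda(e)=C_2^u$.

(ii) The local invariants of $c_\psi\cup\kappa$ have sum zero. By Lemma \ref{selmer}(ii) they vanish away from $\fp$. Since $\kappa$ is unramified at $\fp$, the invariant there is a unit times $\tr(c_\psi(\tau)\kappa(\phi))$. So this trace is zero for every $\psi$.

Choose $h_0\in\mA$ with $\rho(h_0)=\kappa(\phi)$. By \eqref{tame}, $C_1\tr(Nh_0)\in\wp^2$. By (i), $eC_1\tr(Nh_0)$ lies in $\wp J$, so it equals $\tr(Nh_1)$ for some $h_1\in\wp\mA$. Put $h'=eC_1h_0-h_1$ and $h=2h'-\tr h'$.
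\end{proof}

We record what this says on a factor $\pi\ne f$.
\begin{itemize}
\item[($*$)] If $N_\pi=0$, then $e_\pi=0$. Indeed, $J$ vanishes on this factor, while $\wp$ does not, by strong multiplicity one.
\item[($**$)] If $N_\pi\ne0$, choose a basis in which $N_\pi$ is strictly upper triangular. Then $h_\pi$ and $\Phi_\pi$ are upper triangular, with diagonals of the form $(\mu,-\mu)$ and $(q\gamma,\gamma)$.
\end{itemize}

\subsection{Construction of classes in the kernel}
On the eigenspace of $f$, the determinant of \eqref{matrix} is
$$\Delta=(q+1)^2-q\,(\tr\rho(\phi))^2/\det\rho(\phi).$$
It is non-zero, because the local components of a cusp form are infinite-dimensional.

\begin{lemma}\label{class}
Suppose that $t\in\bT$ is non-zero and vanishes on every factor $\pi\ne f$. Excluding finitely many $\fp$, the kernel of $\alpha_2$ contains an $f$-eigenclass with annihilator $\varpi^j\Oo$, where
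$$j\ge\val\Delta-\val\lambda(t)-\val(q+1)-O(1).$$
\end{lemma}

\begin{proof}
Lift $t$ to the Hecke algebra of $\Lambda_1$, and multiply it by the idempotent of the maximal ideal attached to $f$. Multiply further by a fixed Hecke operator that is non-zero on $f$ and kills the other eigensystems of level $\fN$. (We exclude the primes that occur in this operator.) The result $t'$ kills every eigensystem except $f$, and $\val\lambda(t')=\val\lambda(t)+O(1)$.

Fix an $f$-eigenvector $\varphi\in\Lambda_0\setminus\varpi\Lambda_0$. By Corollary \ref{surj} there is $z\in\Lambda_1$ with $\beta z=(C\varphi,0)$. The vector $t'z$ lies in the $f$-eigenspace, which is old at $\fp$. So $t'z=\alpha_2(y_1,y_2)$ with $y_1,y_2$ in the $f$-eigenspace of $H^2_!(Y_0,V)$. Applying $\beta$ and inverting \eqref{matrix}, we get
$$y_1=C\lambda(t')(q+1)\Delta^{-1}\varphi.$$
Since $t'z$ is integral, the image of $(y_1,y_2)$ in $H^2_!(Y_0,M)^2$ lies in $\ker\alpha_2$. The kernel of $H^2_!(Y_0,V)\to H^2_!(Y_0,M)$ is $\Lambda_0$, which gives the bound.
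\end{proof}

\begin{proof}[Proof of Theorem \ref{H2}]
By Lemma \ref{image}, choose $\sigma_0\in H$ with $\det\kappa(\sigma_0)\ne0$. The elements $\sigma_0\sigma_1^{i!}$ tend to $\sigma_0$. On each of them $\rho$ is scalar and $\chi\ne1$. We approximate them by Frobenius elements. For arbitrarily large $\nu$, Chebotarev's theorem gives a set of $\fp$ of positive density with
$$\val(q-1)=\nu,\qquad\rho(\phi)\text{ scalar modulo }\varpi^{3\nu},\qquad\val\det\kappa(\phi)=\val\det\kappa(\sigma_0).$$
For these primes $\Delta\equiv(q-1)^2\pmod{\varpi^{3\nu}}$. So $\val\Delta=2\nu$, and $\val(q+1)=O(1)$.

With $e,h$ as in Proposition \ref{key}, put
$$x=(q+1)\tr(\Phi h),\qquad y=(q-1)\tr\Phi.$$
Then $\val\lambda(x)\ge3\nu$ and $\val\lambda(y)=\nu+\val2$. Hence $\epsilon=\lambda(x)/\lambda(y)$ lies in $\varpi^\nu\Oo$. Since $x-\epsilon y\in\wp$, we can write $e(x-\epsilon y)=\tr(Na)$ with $a\in\mA$. Define
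$$t=\tr\big((h+\epsilon)Na\big)+ey(\det h+\epsilon^2)\in\bT.$$

On a factor of type ($*$), both terms vanish. On a factor of type ($**$) we have $hN=\mu N$, $x=\mu y$ and $\det h=-\mu^2$. The first term is then $ey(\mu+\epsilon)(\mu-\epsilon)$, so $t$ vanishes again. On the factor $f$,
$$\lambda(t)=\lambda(e)\lambda(y)(\det\rho(h)+\epsilon^2),$$
which has valuation $\nu+O(1)$ for large $\nu$. Lemma \ref{class} now gives a class with $j\ge\nu-O(1)$.
\end{proof}

\section{Ihara's lemma for $H^1$}\label{sec1}

In this section $\ell\nmid\#\OF^\times\cdot N\fN$; in particular $\ell$ is odd. Let $G=\SL_2(A)$, and let $U$ be its upper unipotent subgroup. A unit $u\in\OF^\times$ acts on everything through $\diag(u,1)$. Put
$$H^1_U(G,M)=\ker\big(H^1(G,M)\to H^1(U,M)\big),\qquad\mK=H^1_U(G,M)^{\OF^\times}.$$

\begin{thm}\label{H1}
Let $h_F$ be the class number of $F$. The kernel of $\alpha_1$ on $H^1_!(Y_0,M)^2$ is isomorphic to
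\begin{equation}\label{kernel}
\Big(\mK\oplus\Hom\big((\OF/\fN)^\times,(M^G)^{\OF^\times}\big)\Big)^{h_F}.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] If $\ell$ splits, then $\mK\ne0$ if and only if $0\ne n\in\ell\mD_\ell$.
\item[(ii)] If $\ell$ is inert, then $\mK=0$ when $\ell\nmid n$. For even $n$, we have $\mK\ne0$ if and only if $n\in\ell(\ell+1+\mD_\ell)$.
\item[(iii)] If $\ell$ ramifies, then $\mK=0$ when $n<\ell$. If $\ell\ge5$ and $n\ge\ell$ is even, then $\mK\ne0$.
\end{itemize}
\end{thm}

\subsection{Reduction to a local problem}
Apply Proposition \ref{cong} with $K=K_0$. The determinant one subgroup of $\ov\Gamma_j$ is a product $G\times G^{(\ell)}$, where $G^{(\ell)}$ is the part away from $\ell\fp$. The quotient $\OF^\times$ has order prime to $\ell$. We have
$$H^1(G\times G^{(\ell)},M)=H^1(G,M)\oplus\Hom(G^{(\ell)},M^G).$$
Each unipotent group in Proposition \ref{cong} is the product of a $G$-conjugate of $U$ and a subgroup of $G^{(\ell)}$ of pro-order prime to $\ell$. So the interior condition cuts out $H^1_U(G,M)$ in the first summand and is empty on the second.

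The factor of $G^{(\ell)}$ at $v\nmid\fN$ is generated by unipotent elements. The factor at $v\mid\fN$ is an extension of $(\OF/v)^\times$ by a group of pro-order prime to $\ell$. This proves \eqref{kernel}.

If $n=0$ then $\mK=0$, since the conjugates of $U$ generate $G$. Assume from now on that $n>0$. The formation of $\mK$ commutes with extension of $\Oo$. We therefore take $E$ to be the completion of $F$ at a prime above $\ell$, and we now write $q=\#\bF$.

Let $G_1\subset G$ and $U_1\subset U$ be the kernels of reduction modulo the radical of $A$, with quotients $\ov G$ and $\ov U$. The group $G_1$ acts trivially on $\ov L$, and $\ov U$ is a Sylow $\ell$-subgroup of $\ov G$. For a class $c$ in $H^1(G,\ov L)$ or $H^1(U,\ov L)$, let $\omega_c$ be its restriction to $G_1$ or $U_1$. This is an equivariant homomorphism. Since $\fsl$ is perfect in odd characteristic, the abelianization of $G_1$ is $\fsl(A/\operatorname{rad}A)$. By inflation--restriction and restriction to the Sylow subgroup,
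\begin{equation}\label{zero}
c\in H^1(G,\ov L),\quad\omega_c=0,\quad c|_U=0\quad\Longrightarrow\quad c=0.
\end{equation}

For $H=G$ or $U$, the connecting map $\delta:M^H\to H^1(H,\ov L)$ sends the class of $f\in V$ to the cocycle $g\mapsto gf-f\bmod\varpi$. Its kernel is $\varpi M^H$ and its cokernel is $H^1(H,M)[\varpi]$. Hence
\begin{equation}\label{Z}
H^1_U(G,M)[\varpi]=Z/\delta(M^G),\qquad Z=\{c\in H^1(G,\ov L):c|_U\in\delta(M^U)\}.
\end{equation}

When working with $U$ we set $X_i=1$ and $Y_i=y_i$. Then $L$ consists of the polynomials of degree at most $n$ in each $y_i$, and $x\in A\cong U$ acts by $y_i\mapsto y_i+\tau_i(x)$.

We write $\langle(X,Y),(X',Y')\rangle=XY'-YX'$ and $(X,Y)^{(j)}=(X^j,Y^j)$. By Dickson's theorem \cite{Dic},
$$\bF[X,Y]^{\SL_2(\bF)}=\bF[\theta,\vartheta],\qquad\theta(v)=\langle v,v^{(q)}\rangle,\qquad\deg\vartheta=q^2-q.$$
The group $\GL_2(\bF)$ fixes $\vartheta$ and acts on $\theta$ by the determinant. Up to a scalar, $\theta$ is the product of the $q+1$ rational linear forms.

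\subsection{Unramified primes: vanishing}
Let $\ell$ be unramified, and take $\varpi=\ell$. Put $\fg=\fsl(A/\ell)\otimes_{\bF_\ell}\bF=\fg_1\oplus\fg_2$. The summand $\fg_i$ acts on the variable $v_i$, with basis
$$e_i=X_i\partial_{Y_i},\qquad h_i=X_i\partial_{X_i}-Y_i\partial_{Y_i},\qquad e_i^-=Y_i\partial_{X_i}.$$
Let $\fn$ be the span of $e_1,e_2$. We regard $\omega_c$ as a linear map from $\fg$ or $\fn$ to $\ov L$. For $f\in\ov L$ let $df$ be the map $\xi\mapsto\xi f$. We identify a map $\omega$ on $\fn$ with the differential form $\omega(e_1)dy_1+\omega(e_2)dy_2$.

For integral $\xi$, the operator $\exp(\ell\xi)-1$ on $L$ is $\ell\xi$ times an automorphism congruent to $1$ modulo $\ell$. So if $f\in V$ represents an element of $M^H$, then for $\xi$ in the integral Lie algebra of $H$,
\begin{equation}\label{lie}
\ell\xi f\in L,\qquad\omega_{\delta f}(\xi)=\ell\xi f\bmod\ell.
\end{equation}

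The next lemma is a version, with degree bounds, of the classical relation between Witt vectors and iterated exact forms \cite[Chapter 0]{Ill}.

\begin{lemma}\label{witt}
\textup{(i)} The forms $\omega_c$ with $c\in\delta(M^U)$ are exactly the sums of forms $g^{\ell^i-1}dg$, where $i\ge0$ and $g\in\bF[y_1,y_2]^U$ has degree at most $n/\ell^i$ in each variable. In particular they are closed.

\textup{(ii)} Let $c\in\delta(M^U)$. If $\omega_c$ is exact, then $\omega_c=dg$ with $g\in\ov L^U$. If $\omega_c=0$, then $c=0$.
\end{lemma}

\begin{proof}
For $g$ as in (i), choose a lift $\tilde g$ with the same degree bounds and put $[g]_i=\ell^{-1-i}\tilde g^{\ell^i}\in M$. This does not depend on the lift, so it is $U$-invariant. By \eqref{lie}, its form is $g^{\ell^i-1}dg$.

Suppose that $f\in L$ and $\ell^{-1-i}f\in M^U$. By \eqref{lie}, $\ell^i$ divides both partial derivatives of $f$. So $f\equiv g^{\ell^i}\pmod\ell$ for some $g$, and $g$ is $U$-invariant because $f\bmod\ell$ is. Subtracting $[g]_i$ lowers the order. By induction, every element of $M^U$ is a finite sum $\sum_i[g_i]_i$ with one term for each $i$. This proves (i).

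If $dg_i=0$, then $g_i=g^\ell$ for some $g$, and $[g_i]_i=\ell[g]_{i+1}$ is killed by $\delta$. Discard such terms. If none remain, then $c=0$. Otherwise let $i$ be the largest remaining index. The Cartier operator kills exact forms and sends $g^{\ell^j-1}dg$ to $g^{\ell^{j-1}-1}dg$ for $j\ge1$. So its $i$-th iterate sends $\omega_c$ to $dg_i\ne0$. Thus $\omega_c\ne0$, and $\omega_c$ can be exact only if $i=0$.
\end{proof}

By Lemma \ref{witt}(ii) and \eqref{zero}, the map $c\mapsto\omega_c$ is injective on $Z$.

Let $\mS_j$ be the space of binary forms of degree $j$ over $\bF$, and let $\mS_j^0\subset\mS_j$ consist of the polynomials in $X^\ell,Y^\ell$. Dropping the index $i$, define
$$\ev:\Hom(\fsl,\mS_n)\to\mS_{n+2},\qquad\ev(\omega)=Y^2\omega(e)+XY\omega(h)-X^2\omega(e^-).$$
This map is $\SL_2$-equivariant and surjective. Note that the vector field $Y^2e+XYh-X^2e^-$ is identically zero, in any characteristic.

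\begin{prop}\label{nec}
Suppose that $H^1_U(G,M)\ne0$. Then $n=\ell m$ for an integer $m$. Moreover, after possibly interchanging the indices $1$ and $2$, there is a non-zero $\ov G$-invariant polynomial $\Psi(v_1,w)$, where $w=v_2^{(\ell)}$, that is homogeneous of degree $m$ in $w$ and of degree $n+2\epsilon$ in $v_1$. Here $\epsilon\in\{1,0,-\ell\}$, and if $\epsilon=-\ell$ then $\Psi$ is a polynomial in $v_1^{(\ell)}$ and $w$.
\end{prop}

\begin{proof}
Let $c\in Z$ and $\omega=\omega_c$. The map
$$\fg_1\otimes\fg_2\to\ov L,\qquad\xi_1\otimes\xi_2\mapsto\xi_1\omega(\xi_2)-\xi_2\omega(\xi_1)$$
is $\ov G$-equivariant. It kills $e_1\otimes e_2$, because $\omega|_\fn$ is closed. The module $\fg_1\otimes\fg_2$ is irreducible (for inert $\ell$, by Steinberg's tensor product theorem). So the map is zero.

This says that $\omega$ is a $1$-cocycle in the tensor product of two copies of the complex $d:\mS_n\to\Hom(\fsl,\mS_n)$. The kernel of $d$ is $\mS_n^0$; call its cokernel $Q$. By the K\"unneth formula, $\omega$ has a $\ov G$-invariant class in
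$$(Q\otimes\mS_n^0)\oplus(\mS_n^0\otimes Q).$$

We claim that $c\in\delta(M^G)$ if this class is zero. In that case $\omega=df$ with $f\in\ov L$. If $\ell\nmid n$, then $\mS_n^0=0$, so $f$ is unique and therefore invariant. If $\ell\mid n$, Lemma \ref{witt}(ii) gives $g\in\ov L^U$ such that $f-g$ is a polynomial in $y_1^\ell,y_2^\ell$. Then $f-g\in\mS_n^0\otimes\mS_n^0$, so $\omega=dg$. Averaging $g$ over $\ov G/\ov U$, we may again take $f$ invariant. In both cases $c=\delta(\tilde f/\ell)$, because the two classes lie in $Z$ and have the same restriction to $G_1$. This proves the claim.

By \eqref{Z} we conclude that $\ell\mid n$ and, up to symmetry, that $(Q\otimes\mS_n^0)^{\ov G}\ne0$. It remains to show that $Q$ has a filtration with quotients $\mS_{n+2}$, $\mS_n$ and $\mS^0_{n-2\ell}$.

By a dimension count, $\ker\ev$ is the space of forms $a\,dX+b\,dY$ with $a,b\in\mS_{n-1}$. Contraction with the Euler field maps this space onto $\mS_n$, with kernel $\mS_{n-2}\cdot(X\,dY-Y\,dX)$. For $i+j=n$ we have
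$$d(X^iY^j)=jX^{i-1}Y^{j-1}(X\,dY-Y\,dX).$$
So inside $\mS_{n-2}$, the space $d\mS_n$ is the kernel of $\partial_X^{\ell-1}\partial_Y^{\ell-1}:\mS_{n-2}\to\mS^0_{n-2\ell}$. This last map is surjective. It is $\SL_2$-equivariant, being the Cartier operator on $2$-forms.
\end{proof}

\begin{proof}[Proof of the vanishing statements in Theorem \ref{H1}\textup{(i), (ii)}]
The case $\ell\nmid n$ is contained in Proposition \ref{nec}. Suppose that $n=\ell m$ and $\mK\ne0$, and let $\Psi$ be as in that proposition. If $\ell$ splits, the second factor of $\ov G=\SL_2(\bF_\ell)^2$ acts on $w$ alone. Then $m\in\mD_\ell$ by Dickson's theorem.

Let $\ell$ be inert and $m$ even. Now $q=\ell^2$, and $\ov G=\SL_2(\bF)$ acts in the same way on $v_1$ and $w$. Since $q-\ell\equiv2\pmod{\ell+1}$, we can write uniquely
\begin{equation}\label{br}
m=b(q-\ell)+r(\ell+1),\qquad0\le b\le(\ell-1)/2,\quad r\in\bZ.
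\end{equation}
We have $m\in\ell+1+\mD_\ell$ if and only if $r\ge1$. Suppose that $r\le0$. Then $b\ge1$ and $n\le qb(\ell-1)$.

Write $\Psi=\theta(w)^d\Psi'$ with $d$ maximal. Then $d<b$, since $d(q+1)\le m$. The group $\ov G$ permutes the linear factors of $\theta$ transitively, so $\psi(v)=\Psi'(v,(0,1))$ is non-zero. It is $\ov U$-invariant, hence a linear combination of terms
$$X^s(Y^q-X^{q-1}Y)^t,\qquad s+qt=n+2\epsilon.$$
For each term that occurs we have $0\le t\le b(\ell-1)$. Invariance under the diagonal torus gives $s-t\equiv m-d(q+1)\pmod{q-1}$. Since $n-m\equiv2b(\ell-1)\pmod{q-1}$, this says that $(q-1)/2$ divides $b(\ell-1)+\epsilon+d-t$. That integer lies between $-\ell$ and $b\ell$, so it is zero:
$$t=b(\ell-1)+\epsilon+d.$$

For $\epsilon=1$ this contradicts the bound on $t$. For $\epsilon=-\ell$ we have $\partial_Y\psi=0$, which forces $\ell\mid t$; but $t\equiv d-b\not\equiv0\pmod\ell$. For $\epsilon=0$ we get $d=s=0$ and $n=qb(\ell-1)$. Then $\Psi(v,v)$ is an invariant of degree $b\ell(q-1)$ that does not vanish at $(0,1)$. This degree is positive and less than $q^2-q$, so $\Psi(v,v)$ is divisible by $\theta$. This is again a contradiction.
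\end{proof}

\subsection{Unramified primes: construction of classes}

\begin{lemma}\label{lift}
Let $G'=\SL_2(\Oo)$, and define $U',G_1',U_1'$ as before. Let $T$ be the group of diagonal matrices in $G'$ with Teichm\"uller entries, and let $\mM$ be an $\bF[\SL_2(\bF)]$-module. If $\omega\in\Hom(G_1',\mM)^{G'}$ and $c'\in H^1(U',\mM)^T$ agree on $U_1'$, then both are restrictions of one class in $H^1(G',\mM)$.
\end{lemma}

\begin{proof}
The transgression of $\omega$ restricts, on the Sylow subgroup $U'/U_1'$, to the transgression of $c'|_{U_1'}$, which is zero. So $\omega$ extends to a class $c$ on $G'$. Then $c|_{U'}-c'$ lies in $H^1(U'/U_1',\mM)^T$. Distinct Sylow $\ell$-subgroups of $\SL_2(\bF)$ meet trivially, so restriction from $H^1(\SL_2(\bF),\mM)$ maps onto this group. Adjust $c$ accordingly.
\end{proof}

Suppose that $\ell$ is inert. By averaging over $T$, the lemma shows that an equivariant $\omega:\fg\to\ov L$ comes from $Z$ as soon as $\omega|_\fn$ has the form described in Lemma \ref{witt}(i). For even $n$, such a class is fixed by $\OF^\times$. Indeed, a unit $u$ satisfies $u^{\ell+1}=1$ in $\bF$, so it is a square $x^2$ there. Thus $\diag(u,1)\in x\ov G$ acts on $\omega$ by $x^{(\ell+1)n}=1$.

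\begin{proof}[Proof of the non-vanishing statements in Theorem \ref{H1}\textup{(i), (ii)}]
Let $n=\ell m$. Suppose that $\Psi(v_1,v_2^{(\ell)})$ is a non-zero invariant of bidegree $(n+2,n)$ in $(v_1,v_2)$ that is divisible by $X_1$. Its Hessian in $v_1$ defines an equivariant map $\omega$, zero on $\fg_2$, with
$$\omega(e_1)=\partial_{Y_1}^2\Psi,\qquad\omega(h_1)=2\partial_{X_1}\partial_{Y_1}\Psi,\qquad\omega(e_1^-)=-\partial_{X_1}^2\Psi.$$
We have $\omega|_\fn=dg$, where $g=X_1^{-1}\partial_{Y_1}\Psi\in\ov L$ is fixed by $U$ and by the diagonal torus. Applying $\ev$ in the first variable gives $\ev(\omega)=(n+2)(n+1)\Psi=2\Psi\ne0$. By \eqref{lie}, $\ev$ kills $\omega_c$ for $c\in\delta(M^G)$. So $\mK\ne0$ provided that $\omega$ comes from an $\OF^\times$-invariant element of $Z$.

\emph{Split primes.} Let $0\ne m\in\mD_\ell$, and choose $\Xi=\theta^a\vartheta^b$ of degree $m$. Put
$$\Psi_1=\Xi^\ell\theta^{2-\ell}\vartheta\quad\text{if }a\ge1,\qquad\Psi_1=\Xi^\ell\vartheta^{-\ell}\theta^{(\ell-1)^2+1}\quad\text{if }a=0.$$
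This is a polynomial of degree $n+2$. The exponent of $\theta$ in it is positive and congruent to $a+1$ modulo $\ell-1$. Take $\Psi=\Psi_1(v_1)\Xi(v_2)^\ell$, so that $g=g_1(v_1)\Xi(v_2)^\ell$.

Apply Lemma \ref{lift} to the first factor of $G$, the module $\mS_n$, the Hessian of $\Psi_1$ and the class $\delta(\tilde g_1/\ell)$. Inflate the resulting class to $G$ and multiply it by $\Xi(v_2)^\ell$. This gives $c$ with $\omega_c=\omega$. Since $\tilde\Xi^\ell$ is invariant modulo $\ell^2$, we have $c|_U=\delta(\tilde g_1\tilde\Xi^\ell/\ell)$, so $c\in Z$. A unit $u$ multiplies $g$ by $(\tau_1(u)\tau_2(u))^a=1$. It therefore fixes $\omega$, which is determined by $\omega|_\fn=dg$, and hence it fixes $c$.

\emph{Inert primes.} Write $m$ as in \eqref{br}, with $r\ge1$. We use $\theta=\theta(v_1)$ and the invariants
$$P=\langle v_1,v_2^{(\ell)}\rangle,\qquad P^*=\langle v_2,v_1^{(\ell)}\rangle,\qquad P'=\langle v_1,v_2^{(\ell^3)}\rangle.$$
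Let $r_0=1$ if $b\le1$, and $r_0=2$ otherwise. Put $a=(r_0-1)q-b\ell+r_0(\ell+1)\ge0$. If $r\ge r_0$, then
$$\Psi=\theta^{b(\ell-1)+1}P^aP'^{\,b-r_0+1}(PP^*)^{\ell(r-r_0)}$$
has the required bidegree, and the remarks after Lemma \ref{lift} finish the proof.

There remains the case $r=1$, $b\ge2$, where $n=qb(\ell-1)+q+\ell$. Put $s=\ell(\ell-b+2)\le q$ and
$$\omega_1=\theta^{b(\ell-1)}P^{s-\ell+1}P'^{\,b-2}\,dP'.$$
This is an invariant form of bidegree $(n,n)$ that involves only $dX_1$ and $dY_1$. Let $\omega_2$ be obtained by interchanging the indices, and put $\omega=\omega_1+\omega_2$.

Suppose that $\omega$ came from $\delta(M^G)$. By \eqref{lie}, $\omega_1$ would be closed as a form in $v_1$. Since $\ell\mid n$, Cartan's formula would then show that $\partial_{X_1}$ kills its contraction with the Euler field. But this contraction is $\theta^{b(\ell-1)}P^{s-\ell+1}P'^{\,b-1}$, whose order along $X_1=0$ is prime to $\ell$. So $\omega$ does not come from $\delta(M^G)$.

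It remains to put $\omega|_\fn$ in the form of Lemma \ref{witt}(i). The polynomials
$$x_1=y_2^\ell-y_1,\qquad x_2=y_1^\ell-y_2,\qquad t_i=y_i^q-y_i$$
are $U$-invariant, and $t_1=x_1+x_2^\ell$. We have
$$\omega_1|_\fn=t_1^{\ell(b-1)}(x_1+x_2^\ell)^{\ell-b}(x_1+t_2^\ell)^{b-2}x_1^{s-\ell+1}\,dx_1.$$
This is a combination of the forms $g_{ij}\,dx_1/x_1$, where
$$g_{ij}=t_1^{\ell(b-1)}x_2^{\ell i}t_2^{\ell j}x_1^{s-i-j},\qquad0\le i\le\ell-b,\quad0\le j\le b-2.$$
The degrees of $g_{ij}$ in $y_1$ and $y_2$ are at most $qb(\ell-1)+q$ and $\ell^3(b-1)$, so $g_{ij}\in\ov L^U$. If $(i,j)\ne(0,0)$, the corresponding form is $-dg_{ij}/(i+j)$.

The term with $i=j=0$ is
$$\sum_{i=0}^{b-1}\binom{b-1}{i}x_2^{qi}x_1^{\ell(\ell+1-i)-1}\,dx_1.$$
For $i\ne1$ the summand is a multiple of $g^{\ell-1}dg$ with $g=x_2^{\ell i}x_1^{\ell+1-i}$. The degrees of $g$ are at most $q(b-1)+\ell+1$ and $q+\ell$, and both are at most $m$. The summand with $i=1$, added to its counterpart in $\omega_2$, is $(b-1)g^{q-1}dg$ with $g=x_1x_2$. Here the degrees are $\ell+1\le n/q$. So $\omega$ comes from $Z$.
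\end{proof}

\subsection{Ramified primes}
Now $A=\Oo=\bZ_\ell[\varpi]$, with $\varpi^2\in\ell\bZ_\ell^\times$, $\tau_1(\varpi)=\varpi$ and $\tau_2(\varpi)=-\varpi$. We regard $\omega_c$ as a map on $\fsl(\bF_\ell)$ by means of $\xi\mapsto1+\varpi\xi$, and we write $e$ for the standard upper nilpotent matrix. The polynomial $D=\langle v_1,v_2\rangle$ is $G$-invariant modulo $\varpi$. It dehomogenizes to $z=y_2-y_1$, and $a+b\varpi\in U$ sends $z$ to $z-2b\varpi$.

Let $1\le r\le n$, and assume that $r<\ell$ or $\ell\ge5$. Then $\varpi^{i-1}/i\in\varpi\Oo$ for $2\le i\le r$. By the binomial theorem, $z^r/(r\varpi)\in M^U$ and
\begin{equation}\label{zr}
\delta\big(z^r/(r\varpi)\big):\ a+b\varpi\longmapsto-2b\,z^{r-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{H1}\textup{(iii)}]
Suppose first that $n<\ell$. An element $f\in\ov L^U$ satisfies $f(y_1,a)=f(y_1-a,0)$ for $a\in\bF_\ell$, so it is determined by $f(y_1,0)$. Hence $\dim\ov L^U\le n+1$. Since $M^U$ contains the divisible submodule of constants, $\dim M^U/\varpi M^U\le n$. The $n$ classes \eqref{zr} are independent on $U_1$, so they form a basis of $\delta(M^U)$.

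Let $c\in Z$. After subtracting a multiple of $\delta(D^n/\varpi)\in\delta(M^G)$, we may assume that $c|_U$ involves only the classes with $r<n$. Then
$$\omega_c(e)=\sum_{j=2}^nb_j(X_1X_2)^jD^{n-j}.$$
If $g\in\ov G$ has first column $(x,x')$, the entries of $geg^{-1}$ are quadratic forms in $x,x'$. Evaluate $\omega_c(geg^{-1})=g\,\omega_c(e)$ at $v_1=(1,0)$, $v_2=(0,1)$. We find that $\sum_jb_j(xx')^j$ agrees with a quadratic form on $\bF_\ell^2$. It vanishes on both axes, so it is a multiple of $xx'$. As $2\le j<\ell$, all $b_j$ vanish. Hence $c|_U=0$ and $\omega_c=0$, and $c=0$ by \eqref{zero}. Thus $\mK=0$.

Now let $\ell\ge5$, and let $n\ge\ell$ be even. Since $\SL_2(A/\ell)=\fsl(\bF_\ell)\rtimes\ov G$, every equivariant $\omega:\fsl(\bF_\ell)\to\ov L$ extends to a cocycle $c$ that vanishes on $\SL_2(\bZ_\ell)$. On $U$ this cocycle is $a+b\varpi\mapsto b\,\omega(e)$.

We first find an identity satisfied by $\delta(M^G)$. Extend $\omega$ linearly to matrices with polynomial entries. For $j=1,2$ let $\zeta_j$ be the trace zero matrix defined by $x\zeta_j=\langle x,v_1\rangle v_j+\langle x,v_j\rangle v_1$. Put $\nabla=X_1\partial_{X_2}+Y_1\partial_{Y_2}$, so that $\nabla D=0$. Let $\xi^-$ denote the action of $\xi$ on $v_1$ minus its action on $v_2$.

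Let $f\in V$ represent an element of $M^G$. Since $\ell\ge5$, the argument for \eqref{lie} gives $\omega_{\delta f}(\xi)=\varpi\xi^-f\bmod\varpi$. Directly from the definitions, $\zeta_2^-f=2nDf$ and $\zeta_1^-f=2D\nabla f$. So every $\omega$ coming from $\delta(M^G)$ satisfies
\begin{equation}\label{test}
\nabla\big(\omega(\zeta_2)\big)=n\,\omega(\zeta_1).
\end{equation}

If $n\not\equiv1\pmod\ell$, take
$$\omega(\xi)=\langle v_1^{(\ell)}\xi,v_2^{(\ell)}\rangle D^{n-\ell}.$$
Then $\omega(e)=-z^{n-\ell}$, so $c\in Z$ by \eqref{zr}. Also $\nabla(\omega(\zeta_2))=\omega(\zeta_1)\ne0$, so \eqref{test} fails.

If $n\equiv1\pmod\ell$, put $r=n-\ell$ and take
$$\omega(\xi)=\langle v_2\xi,v_2^{(\ell)}\rangle\,\theta(v_1)D^{r-1}.$$
Then $\omega(e)=-(y_1^\ell-y_1)z^{r-1}$. The element $(y_1^\ell-y_1)z^r/\varpi$ lies in $M^U$, and its cocycle is
$$a+b\varpi\mapsto-bz^r-2br(y_1^\ell-y_1)z^{r-1}.$$
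Together with \eqref{zr}, this shows that $c\in Z$. Here $2\nabla(\omega(\zeta_2))=\omega(\zeta_1)\ne0$, so \eqref{test} fails again.

In both cases $\OF^\times=\{\pm1\}$, and $-1$ acts on $c$ by $(-1)^{n-\ell+1}=1$. Hence $\mK\ne0$.
\end{proof}

\section{Level-raising congruences}\label{sec5}

We return to the notation of section \ref{sec2}. Over $\bQ$, Ihara's lemma implies that the quantity $\Delta$ measures the congruences between a non-Eisenstein form and the forms that are new at the auxiliary prime. Over $F$ these congruences can stay bounded while $\val\Delta$ grows.

\begin{prop}
Assume the hypotheses of Theorem \ref{H2}. Assume also that $\rho(G_{F(\mu_{\ell^\infty})})$ contains a conjugate of $\SL_2(\bZ_\ell)$, as in Corollary \ref{BC}. Then there is an integer $j_0$ such that, for every $s$, a set of primes $\fp$ of positive density has the following properties:
\begin{itemize}
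\item[(i)] $\val\Delta\ge s$;
\item[(ii)] the eigensystem of $f$ modulo $\varpi^{j_0}$ does not factor through the $\fp$-new quotient of the Hecke algebra of $H^2_!(Y_1,V)$;
\item[(iii)] $\ker\alpha_2$ contains an $f$-eigenclass with annihilator $\varpi^j\Oo$, where $j\ge\val\Delta-j_0$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\sigma_1$ and $H$ be as in Lemma \ref{image}, and put $x=\chi(\sigma_1)$. Choose $\gamma\in\ker\chi$ such that $\rho(\gamma)$ has eigenvalues $x,x^{-1}$, and put $\sigma=\sigma_1^2\gamma$. The eigenvalues of $\rho(\sigma)$ have ratio $\chi(\sigma)=x^2\ne\pm1$. By Lemma \ref{image}, after multiplying $\sigma$ by an element of $H$ we may assume that the additive commutator $[\rho(\sigma),\kappa(\sigma)]$ is invertible.

Take $\fp$ with $\phi$ close to $\sigma$. Then $\val\Delta$ is as large as we wish, while $\val(q+1)$ and $\val\det[\rho(\phi),\kappa(\phi)]$ stay bounded. By ($*$) and ($**$), the element $t=e\det[\Phi,h]\in\bT$ vanishes on every $\fp$-new factor. By Proposition \ref{key}, $\val\lambda(t)=O(1)$. This gives (ii), and Lemma \ref{class} gives (iii).
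\end{proof}

By \eqref{matrix}, the operator $(N\fp+1)^2-S_\fp^{-1}T_\fp^2$ kills $\ker\alpha_2$. So the bound in (iii) is best possible up to the constant $j_0$.

\end{document}
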